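# A sharp form of Bloch's principle of topological continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Eremenko proved that a transcendental entire function of finite order with finitely many simple islands over two Jordan domains with disjoint closures satisfies $\log M(r,f)\sim cr^{p/2}$, where $p$ is an explicit integer. We strengthen this to an expansion of $\log^+|f(z)|$ with the optimal error $O(\log|z|)$, allowing finitely many poles. We also extend the theorem to meromorphic functions, for all four elliptic borderline cases of Ahlfors' islands theorem. There the order is determined by the branching up to a bounded factor, and we find the exact rate at which this factor tends to $1$ as the domains shrink. We answer the four questions posed by Bergweiler and Eremenko.

## 1. Introduction

Let $f$ be meromorphic in $\mathbb C$ and let $D$ be a Jordan domain. For a bounded component $U$ of $f^{-1}(D)$, let $\deg U$ be the degree of $f:U\to D$ and $\chi(U)$ the Euler characteristic. If $U$ is simply connected, it is an *island* of *multiplicity* $\deg U$. It is *simple* if $\deg U=1$.

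Throughout, $D_1,\dots,D_q$ are Jordan domains in the sphere with pairwise disjoint closures, and $m_j\in\{2,3,\dots,\infty\}$. An island over $D_j$ is *exceptional* if its multiplicity is less than $m_j$. Ahlfors [1] proved that every non-constant $f$ has an exceptional island if $\sum(1-1/m_j)>2$. The *borderline* signatures, with sum $2$, are $(\infty,\infty)$, $(2,2,\infty)$ and the four *elliptic* signatures
$$(2,2,2,2),\qquad(2,3,6),\qquad(2,4,4),\qquad(3,3,3).$$

### Known results

With points in place of domains, Valiron [13] and Selberg [12] showed that in the borderline cases the possible finite orders form a discrete set; see also [9]. Bloch's principle of topological continuity [5] suggests that such statements survive when points are replaced by domains. The best result in this direction that I know of is the following (see also the survey [7]).

**Theorem A** (Bergweiler–Eremenko [4, Theorem 1.2]). *Let $f$ be a transcendental entire function of finite order with finitely many simple islands over bounded $D_1,D_2$. Let $N$ be the number of critical points with values outside $D_1\cup D_2$. Put $p=2N+2+\sum_U(\deg U-2)$, summed over all islands over $D_1$ and $D_2$. Then $1\le p<\infty$ and $\log M(r,f)\sim cr^{p/2}$ with $c>0$.*

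They also showed that all finite orders occur if the entries $m_j=\infty$ are given domains rather than points. For $(2,2,2,2)$ they showed that each positive order occurs for suitable domains. They left open whether the elliptic signatures restrict growth at all.

### New results

We treat two cases together.

* **Trigonometric case:** $q=2$, $m_1=m_2=2$, the $D_j$ are bounded, and $f$ has a finite number $P$ of distinct poles.
* **Elliptic case:** the signature is elliptic. Poles are unrestricted, and we put $P=0$.

Let $N$ count, with multiplicity, the critical points whose values lie outside $\bigcup D_j$. Multiple poles count as critical points only in the elliptic case.

**Theorem 1.** *In either case, let $f$ be transcendental, of finite lower order, with finitely many exceptional islands. Then $N<\infty$, all components $U$ of $f^{-1}(D_j)$ are bounded, and all but finitely many are islands of multiplicity exactly $m_j$. Put*
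$$\sigma=1+N-P+\sum_{j}\ \sum_{U\text{ over }D_j}\Big(\frac{\deg U}{m_j}-\chi(U)\Big).$$

*(a) In the trigonometric case, $p=2\sigma$ is a positive integer. There is an even or odd polynomial $Q$ of degree $p$ such that*
$$\log^+|f(z)|=|\operatorname{Re}Q(\sqrt z)|+O(\log|z|)\qquad(z\to\infty).$$
*In particular, $\log M(r,f)=cr^{p/2}+O(r^{p/2-1}+\log r)$ with $c>0$.*

*(b) In the elliptic case, $\sigma\ge0$. If $\sigma=0$, then $T(r,f)\asymp(\log r)^2$. If $\sigma>0$, then for some $c,C>0$ and large $r$,*
$$c\,r^{2\sigma/K}\le T(r,f)\le C\,r^{2\sigma K},$$
*where $K$ depends only on the $D_j$ and $m_j$. For discs $D_j=D(a_j,\varepsilon_j)$ with fixed centres, $K=1+O\big(\max_j\varepsilon_j^{2/m_j}\big)$ as the radii tend to $0$.*

For entire $f$, our $p$ is that of Theorem A. In (b), $2\sigma$ is Selberg's value of the order. Both error terms are optimal.

**Theorem 2.** *(a) In Theorem 1(a), $O(\log|z|)$ cannot be replaced by $o(\log|z|)$, even for entire functions.*

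*(b) Fix an elliptic signature, distinct $a_j\in\mathbb C$ and an index $k$. There is $c>0$ such that, for small $\varepsilon$, every $\rho$ with $|\rho-2|\le c\,\varepsilon^{2/m_k}$ is the order of a meromorphic function with these properties: for $j\ne k$ all $a_j$-points have multiplicity $m_j$; all components over $D(a_k,\varepsilon)$ are islands of multiplicity $m_k$; and there are no other critical points. Thus $\sigma=1$.*

In the next theorem every entry of the signature, including $\infty$, has a domain.

**Theorem 3.** *(a) For any borderline signature, a non-constant meromorphic function without exceptional islands satisfies $T(r,f)\ge c(\log r)^2$ for large $r$. Here $c>0$ depends only on the domains.*

*(b) For $(\infty,\infty)$ and $(2,2,\infty)$, and any domains, there is a transcendental $f$ with finitely many exceptional islands and $T(r,f)=o((\log r)^2)$.*

In the elliptic case, a non-constant function without exceptional islands is transcendental by Theorem 3(a). If its lower order is finite, it has $\sigma\ge1$. Theorems 1(b) and 2(b) therefore give a meromorphic counterpart of Bloch's statement on entire functions of order less than $1$.

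**Corollary.** *For an elliptic signature, every non-constant meromorphic function of lower order less than $2/K$ has an exceptional island. For four discs with fixed centres and small radius $\varepsilon$, the infimum of the orders of non-constant meromorphic functions without simple islands lies between $2-C\varepsilon$ and $2-c\varepsilon$.*

These results answer the questions of [4], numbered as in the arXiv version.

* **Question 1.1** asks for a $(\log r)^2$ lower bound for $(\infty,\infty)$ and $(2,2,\infty)$ when there are no exceptions. It holds by Theorem 3(a). We assume here that the two totally ramified values in [4, Theorem 1.4] lie outside the closure of the domain.
* **Question 1.2** asks whether order $0$ occurs for $(2,2,2,2)$ without exceptions. It does not, by the Corollary.
* **Question 1.3** asks for an analogue of Selberg's theorem for the other elliptic signatures. Theorem 1(b) is one. By Theorem 2(b), the exact analogue fails as soon as one point is replaced by an arbitrarily small disc.
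* **Question 1.4** asks for the $(\log r)^2$ bound with finitely many exceptions. For transcendental functions it holds precisely for the elliptic signatures, by Theorems 1(b) and 3(b).

The main new step is Proposition 4, which bounds the degrees of all components using lifted geodesic rays. The use of Gauss–Bonnet in covering theory goes back to Ahlfors [2]. The plan of Section 4, surgery followed by Selberg's argument, is taken from [4]. The examples for Theorem 2(b) use Künzi's idea [10], also used in [4], of combining elliptic functions in sectors. The last step for Theorem 3(a) is a length–area argument of the kind used in [6].

## 2. Preliminaries

### Standard facts

If $D\subset G$ are Jordan domains, the components over $D$ inside an island $V$ over $G$ are islands whose multiplicities add up to $\deg V$. So the number of exceptional islands stays finite when the $D_j$ are enlarged.

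We use basic Nevanlinna theory [8]. Let $n(r,w,f)$ count the $w$-points in $|z|\le r$, and let $n(r)=\max_w n(r,w,f)$. By the first main theorem, $f$ has finite lower order if and only if
$$\liminf_{r\to\infty}\frac{\log n(r)}{\log r}<\infty.\tag{1}$$
Let $\bar n(r,f)$ be the mean of $n(r,w,f)$ for a probability measure on the sphere with bounded logarithmic potential. The same theorem gives
$$T(r,f)=\int_1^r\bar n(t,f)\,\frac{dt}t+O(1).\tag{2}$$

We use the following facts on quasiconformal maps [3, 11]. A non-constant $K$-quasiregular map from $\mathbb C$ to the sphere has the form $h\circ\varphi$, with $h$ meromorphic and $\varphi:\mathbb C\to\mathbb C$ a $K$-quasiconformal map. Such a $\varphi$ satisfies
$$c|z|^{1/K}\le|\varphi(z)|\le C|z|^K\quad\text{for large }|z|.\tag{3}$$
Its derivatives are locally in $L^s$ for some $s>2$, and $(\operatorname{diam}\varphi(\Delta))^2\le C_K\operatorname{area}\varphi(\Delta)$ for all discs $\Delta$. The $K$-quasiconformal maps fixing $0$ and $1$ form a compact family, and each is determined by its Beltrami coefficient. Finally, the Teichmüller–Wittich–Belinskii theorem gives $\varphi(z)\sim az$, $a\neq0$, if $\bar\partial\varphi=0$ a.e. outside a set $A$ with $\iint_{A\cap\{|z|>1\}}|z|^{-2}dx\,dy<\infty$.

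### The flat metric

This subsection applies in the settings of Theorems 1 and 3(a). After a Möbius transformation, not needed in the trigonometric case, the $D_j$ are bounded. Fix $a_j\in D_j$ and put $m(a_j)=m_j$. In the trigonometric case put $m(\infty)=\infty$. Put $m=1$ on the rest of the sphere, which we call $X$.

Let $M$ be the least common multiple of the finite $m_j$ (or $1$ if there are none). The differential
$$\omega=\frac{dw^M}{\prod_j(w-a_j)^{M-M/m_j}}$$
is holomorphic and zero-free on $X$. So $|\omega|^{1/M}=\lambda(w)|dw|$ is a flat metric on $X$. At a puncture $w$ it has a cone of angle $2\pi/m(w)$, or a cylindrical end if $m(w)=\infty$. Write $f^*\omega=R_f\,dz^M$. The order of $R_f$ at $z$ is $M\nu_f(z)$, where
$$\nu_f(z)=\frac{\deg_zf}{m(f(z))}-1 .$$

For bounded $\Omega$ put $\kappa(\Omega)=\sum_{z\in\Omega}\nu_f(z)$. For a bounded component $U$ over $D_j$, the Riemann–Hurwitz formula gives
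$$\kappa(U)=\frac{\deg U}{m_j}-\chi(U).\tag{4}$$
This is at least $-1$, and it is negative only for exceptional islands.

By a *defect* we mean an exceptional island or, in the trigonometric case, a pole. If $\Omega$ is bounded and open and $f(\partial\Omega)$ misses all $D_j$, then
$$\kappa(\Omega)\ge-\#\{\text{defects contained in }\Omega\}.\tag{5}$$

For a closed piecewise regular curve $\Gamma$ in $X$ without cusps, let $\operatorname{turn}(\Gamma)$ be its total geodesic curvature, including exterior angles. This is $1/M$ times the increment of $\arg\omega(\Gamma')$. It therefore lies in $(2\pi/M)\mathbb Z$ and is constant along continuous families of such curves.

Suppose $\Omega$ is a bounded Jordan domain whose boundary is piecewise regular without cusps, avoids critical points, and maps into $X$. The Umlaufsatz and the argument principle for $R_f$ give
$$\operatorname{turn}(f\circ\partial\Omega)=2\pi\,(1+\kappa(\Omega)).\tag{6}$$

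Let $G$ be a Jordan domain containing $a_j$ and no other puncture, with smooth boundary in $X$ free of critical values. Then $\operatorname{turn}(\partial G)=2\pi/m_j$. If a closed curve in $f^{-1}(\partial G)$ covers $\partial G$ exactly $d$ times, its interior $\Omega$ satisfies
$$\kappa(\Omega)=-1\pm d/m_j.\tag{7}$$
The sign is $+$ if $f$ maps the inner side of the curve into $G$. Otherwise the sign is $-$, and we call $\Omega$ a *hole*.

## 3. The degrees are bounded

**Proposition 4.** *Under the hypotheses of Theorem 1, all components over the $D_j$ are bounded, their degrees are uniformly bounded, and all but finitely many are simply connected.*

*Proof.* Let $B_j(t)$ be the metric disc of radius $t$ about $a_j$. Scale the metric so that the $B_j(5)$ are disjoint standard cones in $\mathbb C$.

Choose a quasiconformal map $\xi$ of the sphere which fixes $\infty$ and the $a_j$ and maps $\overline{D_j}$ into $B_j(1)$. Radial power maps, in conformal coordinates on slightly larger domains, will do. Write $\xi\circ f=f_1\circ\varphi$. By (1) and (3), $f_1$ satisfies the hypotheses for the domains $\xi(D_j)$. So we may assume $\overline{D_j}\subset B_j(1)$. It suffices to prove the assertions for the discs $B_j(\varepsilon)$, for some $\varepsilon\in(1,2)$.

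Write $\|f'\|=\lambda(f)|f'|$. Let $n_0$ be the number of defects, and put $\theta_0=2\pi n_0$.

**Step 1: level curves.** We argue as in Gross's star theorem. The function $u(z)=1/((2+|z|)\log(2+|z|))$ is square integrable over $\mathbb C$. By the coarea formula we can choose $\varepsilon\in(1,2)$ so that, for each $j$, the circle $\partial B_j(\varepsilon)$ contains no critical value and
$$\int_{f^{-1}(\partial B_j(\varepsilon))}\frac{u^2}{\|f'\|}\,|dz|<\infty .$$
Call the components of these preimages *level curves*. Each is a Jordan curve or a line tending to $\infty$ in both directions. On each half of such a line, $\int u\,|dz|=\infty$. Hence $\int\|f'\|\,|dz|=\infty$ there, by Cauchy–Schwarz.

We can thus parametrize a level curve $\gamma$ by the polar angle $\theta$ of $f$ in the cone. For a closed curve of degree $d$ we have $\theta\in\mathbb R/\Theta\mathbb Z$ with $\Theta=2\pi d/m_j$. For a line we have $\theta\in\mathbb R$, and we put $\Theta=\infty$.

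**Step 2: only finitely many level curves bound holes.** By (5) and (7), each hole contains a defect. Suppose two different holes contain the same set of defects. Then they are nested, say $\overline{H_1}\subset H_2$. The component of $f^{-1}(\bigcup B_j(\varepsilon))$ adjacent to $\partial H_1$ lies in $H_2$. Its outer boundary encloses a domain $\Omega$ with $H_1\subset\Omega\subset H_2$. By (7), $\kappa(\Omega)>-1>\kappa(H_2)$. So $H_2\setminus\overline\Omega$ contains a defect, a contradiction. Hence there are fewer than $2^{n_0}$ holes.

Now fix a level curve $\gamma$ over $\partial B_j(\varepsilon)$ which does not bound a hole and has $\Theta>\theta_0+2\pi$. We shall bound $\Theta$ independently of $\gamma$.

**Step 3: rays.** Choose a diffeomorphism $y:[0,\infty)\to[\varepsilon,\infty)$ with $y(t)=t$ for $t\ge3$. Define $\Psi(t,\theta)=(y(t),\theta)$ in polar coordinates in each cone, and $\Psi=\mathrm{id}$ elsewhere. Then $\Psi$ is a diffeomorphism from $X$ onto $X\setminus\bigcup\overline{B_i(\varepsilon)}$. It is isotopic to the identity through embeddings in $X$, so
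$$\operatorname{turn}(\Psi\circ\Gamma)=\operatorname{turn}(\Gamma).\tag{8}$$

Let $\alpha_\theta(s)$, $s>0$, be the unit speed geodesic leaving $a_j$ in direction $\theta$. It has the form $E(se^{i\theta})$, where $E$ is an elliptic or trigonometric function inverting a constant multiple of $\int_{a_j}\omega^{1/M}$. Hence, for all but countably many $\theta$, it stays in $X$ and $\Psi\circ\alpha_\theta$ avoids the critical values of $f$. We consider only these $\theta$.

The *ray* $\beta_\theta$ is the maximal lift of $\Psi\circ\alpha_\theta$ under $f$ with $\beta_\theta(0)=\gamma(\theta)$. If it is defined only for a finite time, it tends to $\infty$. It never returns to $\gamma$.

All intersections and self-intersections of rays are transversal. Indeed, tangent pieces coincide, being lifts of geodesics. With equal directions, following them backwards shows that they are the same piece of the same ray. With opposite directions, one of them would return to $\gamma$.

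**Step 4: most rays are simple and disjoint.** Let $\beta^*_\theta$ be $\beta_\theta$ stopped at its first self-intersection, if there is one. Let $W$ be the component of $\mathbb C\setminus\gamma$ containing the rays. It is unbounded, since $\gamma$ does not bound a hole.

*Loops.* Suppose $\beta_\theta^*$ ends in a loop, with interior $\Omega$. Under $\Psi^{-1}\circ f$ the loop becomes a geodesic with one corner, whose turning is less than $\pi$. By (6) and (8), $\kappa(\Omega)<0$, so $\Omega$ contains a defect. Moreover $\Omega\cap\gamma=\emptyset$. Otherwise $\gamma$ would be a closed curve in $\Omega$, and (5) and (7) would give $\kappa(\Omega)\ge-1+\Theta/2\pi-n_0>0$.

*Triangles.* Suppose $\beta^*_\theta$ meets $\beta^*_{\theta'}$, where $\theta'\ne\theta$. Suitable initial arcs form a crosscut of $W$. Together with an arc of $\gamma$, of parameter length $\delta>0$, it bounds a Jordan domain $\Omega\subset W$.

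Push the base arc slightly into $\Omega$, to the preimage of a slightly larger circle, and call the smaller domain $\Omega'$. Under $\Psi^{-1}\circ f$, its boundary consists of two geodesics and a concave circular arc of turning $-\delta$. There are two right angles and one further exterior angle, which is less than $\pi$. Thus
$$2\pi(1+\kappa(\Omega'))<2\pi-\delta .$$
By (5), $\Omega$ contains a defect and $\delta<\theta_0$. In particular, stopped rays whose parameters are more than $\theta_0$ apart are disjoint.

Call $\theta$ *bad* if one of these two situations occurs. For bad $\theta$ choose a corresponding domain $\Omega_\theta$. Let $Z_\theta$ be $\beta_\theta^*$ in the first situation and $\partial\Omega_\theta$ in the second. Then $Z_\theta$ is connected, contains $\partial\Omega_\theta$ and meets $\gamma$, whereas $\Omega_\theta$ misses $\gamma$.

If bad parameters $\theta_1,\theta_2$ are more than $3\theta_0$ apart, then $Z_{\theta_1}\cap Z_{\theta_2}=\emptyset$. Each of these two sets then misses the other's domain, so $\Omega_{\theta_1}\cap\Omega_{\theta_2}=\emptyset$. Every $\Omega_\theta$ contains a defect. Consequently the bad parameters are covered by at most $n_0$ intervals of length $6\theta_0$. Outside these intervals, the rays are injective and pairwise disjoint.

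**Step 5: length and area.** Let $I$ be a bounded measurable set of parameters, none of them bad, with measure $|I|>0$. Choose $s_0\in(0,1)$ and $r_0$ so that $\beta_\theta([0,s_0])\subset D(0,r_0)$ for $\theta\in I$. Below, $c,C,C_0$ depend only on the metric and $\Psi$.

Let $v$ be the speed of $\Psi\circ\alpha_\theta$, and let $J\ge c$ be the Jacobian of $\Psi$ at $\alpha_\theta(s)$. The map $(s,\theta)\mapsto\beta_\theta(s)$ is injective for $\theta\in I$. Its Jacobian with respect to the area element $\|f'\|^2dx\,dy$ is $sJ$.

Outside the cones, $v=J=1$. In a cone, a geodesic has distance $t=\sqrt{b^2+x^2}$ from the apex, where $b\ge0$ is constant and $x$ is arclength. There
$$J=\frac{y\,y'}t,\qquad v^2\le (y')^2+\frac{y^2b^2}{t^4},\qquad\text{so}\qquad\frac{v^2}J\le C\Big(1+\frac{b^2}{t^3}\Big).$$
Since $\int_{\mathbb R}b^2(b^2+x^2)^{-3/2}dx\le2$, the integral of $v^2/J$ over any unit interval of $s$ is at most $C$. Therefore
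$$\int_{s_0}^S\frac{v^2}{sJ}\,ds\le C_0\log S+\frac C{s_0}\qquad(S\ge1).\tag{9}$$

Fix a large $r$ and $S\geq1$. Let $I'$ consist of those $\theta\in I$ whose ray does not reach $|z|=r$ by time $S$. Up to that time, $f$ maps these rays into the $(S+C)$-neighbourhood of $a_j$. This neighbourhood has area at most $CS$, also when there is a cylindrical end. Comparing areas gives
$$c\,|I'|\,S^2\le CS\,n(r).$$
So $|I'|\le|I|/2$ if we take $S=C_I\,n(r)$, with a suitable $C_I$ independent of $r$.

Put $\varrho=1/(|z|\,\|f'\|)$ on $r_0<|z|<r$, and $\varrho=0$ elsewhere. For $\theta\in I\setminus I'$, integration up to the first hit of $|z|=r$ gives $\log(r/r_0)\le\int\varrho(\beta_\theta)\,v\,ds$. Apply Cauchy–Schwarz and (9), and integrate over $\theta$. By injectivity,
$$\frac{|I|}2\log^2\frac r{r_0}\le\big(C_0\log n(r)+O(1)\big)\iint\varrho^2\|f'\|^2dx\,dy=\big(C_0\log n(r)+O(1)\big)\,2\pi\log\frac r{r_0}.$$
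Let $r\to\infty$ and take the supremum over $I$. With Step 4 and (1) we obtain
$$\Theta\le6n_0\theta_0+4\pi C_0\liminf_{r\to\infty}\frac{\log n(r)}{\log r}<\infty .$$

**Step 6: conclusion.** All level curves are therefore closed, with uniformly bounded degrees. Every boundary curve of an unbounded component over $B_j(\varepsilon)$ bounds a hole. By Step 2, such a component would contain a neighbourhood of $\infty$, which is impossible for transcendental $f$. So all components are bounded. By Step 2 again, all but finitely many have a single boundary curve. The bound on the degrees follows. ∎

## 4. Surgery and the elliptic case

**Lemma 5.** *Let $G\subset\mathbb C$ be a bounded Jordan domain whose boundary is analytic and free of critical values of $f$. Let $\psi:G\to\mathbb D$ be conformal with $\psi(a)=0$. Let $V$ be an island over $G$ of multiplicity $d$, and suppose that the critical values of $\psi\circ f|_V$ have modulus at most $t\in(0,1)$.*

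*Then there is a Lipschitz $K(t,d)$-quasiregular map $\overline V\to\overline G$ which equals $f$ on $\partial V$, has a single $a$-point, of multiplicity $d$, and has no branch point elsewhere. For fixed $d$, we have $K(t,d)=1+O(t^{2/d})$ as $t\to0$.*

*Proof.* For a conformal map $\tau:\mathbb D\to V$, the function $B=\psi\circ f\circ\tau$ is a Blaschke product, with zeros $z_1,\dots,z_d$. The preimage of $\{t<|w|<1\}$ is connected, since each of its components reaches $\partial\mathbb D$. As $B$ is unbranched there, this preimage is a ring domain of modulus $d^{-1}\log(1/t)$. It separates the zeros from $\partial\mathbb D$. By Grötzsch's modulus theorem [11, Chapter II], the pseudohyperbolic distances between the zeros are at most a number $x=x(t,d)<\min(1,4t^{1/d})$.

Choose $\tau$ to maximize $\prod(1-|z_k|^2)$. Varying $\tau$ by automorphisms of $\mathbb D$ gives $\sum z_k=0$. Comparison with a choice having $z_1=0$ gives $|z_k|^2\le1-(1-x^2)^d\le dx^2$. Write $B(e^{i\theta})=e^{id\,\eta(\theta)}$. Then
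$$\eta'(\theta)=\frac1d\sum_k\frac{1-|z_k|^2}{|e^{i\theta}-z_k|^2}.$$
This is bounded above and below by positive constants depending only on $t,d$. Since $\sum z_k=0$, it equals $1+O(x^2)$ as $t\to0$.

The map $re^{i\theta}\mapsto re^{i\eta(\theta)}$ has dilatation at most $\sup\max(\eta',1/\eta')$. Replacing $B$ by the $d$-th power of this map proves the lemma. ∎

We call this replacement *straightening* $V$. Fix bounded Jordan domains $G_j\supset\overline{D_j}$ with disjoint closures, and conformal maps $\psi_j:G_j\to\mathbb D$ with $\psi_j(a_j)=0$. Put $t_j=\max_{\overline{D_j}}|\psi_j|$.

Suppose we straighten a locally finite family of islands with disjoint closures, lying over subdomains of the $G_j$, with dilatations at most $K$. We obtain a $K$-quasiregular map $g=h\circ\varphi$. For $w\notin\bigcup G_j$, the maps $f$ and $g$ have the same $w$-points. Take $\bar n$ to be the mean over a disc of such values. Then (3) gives
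$$\bar n(cr^{1/K},h)\le\bar n(r,f)\le\bar n(Cr^K,h)\quad\text{for large }r.\tag{10}$$
By (2), $h$ is transcendental and of finite lower order. We use this construction twice.

### The structural assertions of Theorem 1

Apply Proposition 4 to the $G_j$, and let $d_0$ bound the degrees. Choose $\max_j t_j<s_0<\dots<s_{d_0}<1$ so that the curves $|\psi_j|=s_i$ contain no critical values.

An island $W$ over $G_j$ has fewer than $d_0$ critical points. So for some $i$, the function $\psi_j\circ f|_W$ has no critical value with modulus in $[s_{i-1},s_i]$. Straighten all components $V$ of $W\cap\{|\psi_j\circ f|<s_i\}$, and do this for every $W$. The dilatations are uniformly bounded.

All but finitely many $V$ have multiplicity at least $m_j$, and only finitely many $a_j$-points lie outside the $V$. Thus $R_h$ has finitely many poles.

Since $\lambda(w)\le C\sum_j|w-a_j|^{-1}$, the lemma on the logarithmic derivative gives
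$$m(r,R_h)\le M\sum_jm\Big(r,\frac{h'}{h-a_j}\Big)+O(1)=O\big(\log T(2r,h)+\log r\big).$$
Hence $T(r,R_h)=O(\log r)$ along a sequence $r\to\infty$, and $R_h$ is rational.

In particular $\nu_h$ has finite support. So all but finitely many $V$ have multiplicity exactly $m_j$, and $f$ has finitely many critical points outside the $V$. If such a $V$ contains no exceptional island, it contains just one island over $D_j$. That island has multiplicity $m_j$ and contains all critical points in $V$. This proves the assertions preceding the definition of $\sigma$.

### The model function

Choose $s_j'\in((1+t_j)/2,1)$ so that the curve $|\psi_j|=s'_j$ contains no critical value. What we have just proved also applies to the domains $\{|\psi_j|<s_j'\}$. So all but finitely many components $V$ over them are islands of multiplicity $m_j$ containing an island over $D_j$ of the same multiplicity.

Start again from $f$ and straighten exactly these $V$. We obtain $g=h\circ\varphi$ with
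$$K=\max_jK\Big(\frac{2t_j}{1+t_j},\,m_j\Big).$$
This $K$ is independent of $f$. For small discs $D(a_j,\varepsilon_j)$ we keep the $G_j$ fixed. Then $t_j=O(\varepsilon_j)$, so $K=1+O(\max\varepsilon_j^{2/m_j})$.

As before, $R_h$ is rational. We have $\nu_h=0$ on each $\varphi(V)$, and $\nu_h\circ\varphi=\nu_f$ elsewhere. The $V$ contribute nothing to $\sigma$. Thus (4) gives $\sum_z\nu_h(z)=\sigma-1$, that is,
$$R_h(z)\sim c\,z^{M(\sigma-1)}\qquad(z\to\infty),\quad c\ne0.\tag{11}$$

### Proof of Theorem 1(b)

In the elliptic case the flat area measure is finite. Its spherical density lies in $L^s$ for some $s>1$, so its potential is bounded. By (2),
$$T(r,h)=c\int_1^r\Big(\iint_{|z|<t}|R_h|^{2/M}dx\,dy\Big)\frac{dt}t+O(1).$$
If $\sigma<0$, then (11) gives $T(r,h)=O(\log r)$, which is impossible. If $\sigma=0$, then $T(r,h)\sim c(\log r)^2$. If $\sigma>0$, then $T(r,h)\sim cr^{2\sigma}$.

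By (2) and monotonicity, the mean in (10) satisfies $\bar n(r,h)\asymp\log r$ or $\bar n(r,h)\asymp r^{2\sigma}$, respectively. Now (10) and (2) give the result. ∎

## 5. The trigonometric case

We need a quantitative form of the Teichmüller–Wittich–Belinskii theorem.

**Lemma 6.** *Let $\sigma>0$ and $\delta(z)=|z|^{1-\sigma}$. Let $\Phi:\mathbb C\to\mathbb C$ be $K$-quasiconformal with $\bar\partial\Phi=0$ a.e. outside a measurable set $A$. Suppose that, for large $|z|$ and $\delta(z)\le t\le|z|/2$, the set $A\cap D(z,t)$ can be covered by $Ct/\delta(z)$ discs of radius $\delta(z)$. Then*
$$\Phi(z)=\Phi_0(z)+O(\delta(z)\log|z|),$$
*where $\Phi_0$ is holomorphic for $|z|>1$ and has a simple pole at $\infty$.*

*Proof.* The area of $A\cap\{s<|z|<2s\}$ is $O(s^{2-\sigma})$. Hence $\Phi(z)\sim az$ with $a\ne0$.

Fix $z$ with $r=|z|$ large, and put $\delta=\delta(z)$. Let $F(t)$ be the area of $\Phi(D(z,t))$, and let $\ell(t)$ be the length of $A\cap\partial D(z,t)$. The isoperimetric and Cauchy–Schwarz inequalities give $4\pi F\le(2\pi t+K\ell)F'$ for a.e. $t$. Therefore
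$$(\log F)'\ge\frac2t-\frac{K\ell(t)}{\pi t^2}.$$
Since $\int_0^t\ell=O(t\delta)$ for $\delta\le t\le r/2$, we have $\int_\delta^{r/2}\ell(t)t^{-2}dt=O(1)$. Also $F(r/2)=O(r^2)$. It follows that $F(\delta)=O(\delta^2)$. Consequently
$$\operatorname{diam}\Phi(D(z,\delta))=O(\delta),\qquad\iint_{D(z,\delta)}|\bar\partial\Phi|=O(\delta^2).\tag{12}$$
The function $\delta(\cdot)$ varies by a bounded factor on dyadic annuli. So the covering hypothesis gives
$$\iint_{D(z,t)}|\bar\partial\Phi|=O(t\delta)\quad(\delta\le t\le r/2),\qquad\iint_{s<|\zeta|<2s}|\bar\partial\Phi|=O(s^{2-\sigma}).\tag{13}$$

Let $n$ be the integer with $n<\sigma\le n+1$, and put
$$u(z)=\frac1\pi\iint_{|\zeta|>1}\Big(\frac\zeta z\Big)^{n-1}\frac{\bar\partial\Phi(\zeta)}{z-\zeta}\,dA(\zeta).$$
We estimate the integral in four parts, using (12) and (13).

* A dyadic annulus $|\zeta|\asymp s$ within $|\zeta|\le r/2$ contributes $O(\delta\,(s/r)^{n+1-\sigma})$. The total is $O(\delta\log r)$.
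* A dyadic annulus $|\zeta|\asymp s$ within $|\zeta|\ge2r$ contributes $O(\delta\,(s/r)^{n-\sigma})$. The total is $O(\delta)$.
* Within $r/2<|\zeta|<2r$, each dyadic ring about $z$ outside $D(z,\delta)$ contributes $O(\delta)$. There are $O(\log r)$ such rings.
* On $D(z,\delta)$, replacing $(\zeta/z)^{n-1}$ by $1$ costs $O(\delta^2/r)$. By the Cauchy–Pompeiu formula, what remains is $\Phi(z)$ minus the mean of $\Phi$ on $\partial D(z,\delta)$. This is $O(\delta)$.

Thus $u(z)=O(\delta\log r)=o(r)$. Since $\bar\partial u=\bar\partial\Phi$ for $|z|>1$, we may take $\Phi_0=\Phi-u$. ∎

### Proof of Theorem 1(a)

Take the model function $h$ of Section 4. After an affine change of the values, $a_1=1$ and $a_2=-1$. Then $R_h=h'^2/(h^2-1)$, so $h=\cos\zeta$ with $\zeta'^2=-R_h$. We take $\zeta$ on the region $|w|>r_0$, $|\arg w|<2\pi$ of the logarithmic surface. By (11),
$$\zeta'(w)=w^{\sigma-1}(c_0+c_1/w+\cdots),\qquad c_0\ne0,$$
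and $\log^+|h|=|\operatorname{Im}\zeta|+O(1)$.

If $\sigma\le0$, then $h$ has polynomial growth near $\infty$ and is rational, which is impossible. Hence the integer $p=2\sigma$ is positive, and
$$\log^+|h(w)|=|\operatorname{Im}(w^\sigma H(w))|+O(\log|w|),\tag{14}$$
with $H$ holomorphic and non-zero at $\infty$.

The map $\Phi=\varphi^{-1}$ is conformal outside $A=h^{-1}(\overline{G_1}\cup\overline{G_2})$, and $\operatorname{Im}\zeta$ is bounded on $A$. For a small fixed $c>0$ and large $|w|$, the map $\delta(w)\zeta$ is uniformly bi-Lipschitz on $D(w,c|w|)$. For $\delta(w)\le t\le c|w|$, the set $\zeta(A\cap D(w,t))$ lies in a rectangle with sides $O(t/\delta(w))$ and $O(1)$. This gives the covering hypothesis of Lemma 6 for these $t$. The range up to $|w|/2$ follows by using boundedly many such discs.

Lemma 6 now yields
$$\varphi(z)=\Phi_0^{-1}(z)+O(|z|^{1-\sigma}\log|z|).$$
The maps $f$ and $g=h\circ\varphi$ differ only where both take values in $G_1\cup G_2$. So $\log^+|f|=\log^+|h\circ\varphi|+O(1)$.

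The derivative of $w^\sigma H(w)$ is $O(|w|^{\sigma-1})$. Substituting $w=\varphi(z)$ in (14) therefore gives
$$\log^+|f(z)|=|\operatorname{Im}(z^\sigma H_1(z))|+O(\log|z|),$$
with $H_1$ holomorphic and non-zero at $\infty$. Let $Q(\sqrt z)$ consist of the terms of $-iz^\sigma H_1(z)$ with positive exponents. Then $Q$ has degree $p$ and the parity of $p$. ∎

## 6. Proof of Theorem 2

**(a)** Consider the entire function $f(z)=ze^z-2z^{-1}\sinh z$. For $|z|>1$,
$$f=\sqrt{1-z^{-2}}\,\Big(w+\frac1w\Big),\qquad w=ze^z\sqrt{1-z^{-2}},$$
and $w'/w\to1$ as $z\to\infty$.

If $z_n\to\infty$ and $f(z_n)=\pm2$, then $w(z_n)\to\pm1$. So $f(z_n+\cdot)\to\pm2\cosh$ locally uniformly. By Hurwitz's theorem, for large $n$ the component over $D(\pm2,1)$ containing $z_n$ contains a critical point. Hence there are only finitely many simple islands over these two discs.

But $\log f(r)=r+\log r+o(1)$, which is not of the form $|\operatorname{Re}Q(\sqrt r)|+o(\log r)$.

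**(b)** Write $a=a_k$ and $m=m_k$. Let $E$ be the elliptic function inverting $\int_a\omega^{1/M}$, with $E(0)=a$ and period lattice $\Lambda$. Its $a_j$-points have multiplicity $m_j$, and it has no other critical points.

Fix a small disc $G$ centred at $a$, and let $V$ be the island of $E$ over $G$ containing $0$. Choose $\eta\in C_c^\infty(V)$ equal to $1$ near $0$, and put $u(z)=\eta(z)z^{m-2}$. For $\Lambda'\subset\Lambda$ and small $\tau>0$, set
$$g_{\Lambda'}(z)=E(z)+\tau\sum_{l\in\Lambda'}u(z-l).$$
This map is quasiregular and maps each $V+l$ properly onto $G$ with degree $m$.

Its branch points in $V+l$ lie within $O(\tau^{1/2})$ of $l$, so their values are $a+O(\tau^{m/2})$. Take $\tau=c_1\varepsilon^{2/m}$ with $c_1$ small. Then these values lie in $D(a,\varepsilon)$, and $V+l$ contains a single island over that disc. So the meromorphic factor of $g_{\Lambda'}$ has the required branching. It remains to control its order.

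*The periodic case.* For $\Lambda'=\Lambda$, the Beltrami coefficient $\mu$ of $g_\Lambda$ is periodic and $O(\tau)$. A quasiconformal map $\varphi_0$ with this coefficient conjugates the translations in $\Lambda$ to translations. We may therefore normalize it as $\varphi_0=L+{}$a periodic function, where $L(z)=z+b\bar z$ and $|b|<1$.

Use means $\langle\cdot\rangle$ and $L^2$ norms on $\mathbb C/\Lambda$. Parseval's identity gives
$$\|\partial\varphi_0-1\|=\|\bar\partial\varphi_0-b\|\le\|\mu\,\partial\varphi_0\|,$$
so $\|\partial\varphi_0-1\|=O(\tau)$. Thus $b=\langle\mu\,\partial\varphi_0\rangle=\langle\mu\rangle+O(\tau^2)$. On $V$ we have $\mu=\tau\,\bar\partial u/E'+O(\tau^2)$, and
$$\iint_V\frac{\bar\partial u}{E'}\,dx\,dy=-\pi\operatorname*{Res}_{z=0}\frac{z^{m-2}}{E'(z)}\ne0 .$$
Hence $|b|\asymp\tau\asymp\varepsilon^{2/m}$.

*Sectors.* Let $S$ be an open sector with vertex $0$ and angle $\alpha\in[0,\pi/2]$, symmetric about one of the two principal axes of $L$. Take $\Lambda'=\Lambda\cap S$, and write $g_{\Lambda'}=f\circ\varphi$ with $\varphi(0)=0$.

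Consider $\varphi_R(z)=\varphi(Rz)/\varphi(R)$ as $R\to\infty$. On compact subsets of $\mathbb C\setminus\overline S$, these maps are eventually conformal. On compact subsets of $S$, they eventually have the Beltrami coefficient of $\varphi_0(Rz)/R$, and the latter maps converge to $L$. So every limit $\Phi$ is conformal off $\overline S$, and $\Phi\circ L^{-1}$ is conformal in $L(S)$. Thus $\varphi_R$ converges to the unique $\Phi$ fixing $0,1$ with coefficient $b\mathbf 1_S$.

The sector $L(S)$ has angle $\alpha'$, where
$$\tan\frac{\alpha'}2=\Big(\frac{1+|b|}{1-|b|}\Big)^{\pm1}\tan\frac\alpha2,$$
with the sign depending on the chosen axis. Both sides of $S$ are stretched by the same factor. So a constant multiple of $L$ on $S$ and the identity off $S$ fit together to a map onto a cone of angle $2\pi+\alpha'-\alpha$. Following it by the power map with exponent $\beta=2\pi/(2\pi+\alpha'-\alpha)$ gives a constant multiple of $\Phi$.

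Therefore $|\varphi(2R)/\varphi(R)|\to2^\beta$, and $\log|\varphi(z)|\sim\beta\log|z|$. For $w\notin G$, the map $g_{\Lambda'}$ has the same $w$-points as $E$. By (2), the order of $f$ is
$$\frac2\beta=2+\frac{\alpha'-\alpha}\pi .$$
As $\alpha$ runs from $0$ to $\pi/2$, the difference $\alpha'-\alpha$ runs continuously from $0$ to $\pm2\arctan|b|$. Since $|b|\asymp\varepsilon^{2/m}$, this proves (b). ∎

## 7. Proof of Theorem 3

**(a)** Cover the sphere by finitely many Jordan domains $G$, each containing one $\overline{D_j}$ and having closure disjoint from the other $\overline{D_i}$. Let $c_0>0$ be a Lebesgue number of this cover for the spherical metric.

We claim that, for large $r$, the image of the circle $|z|=r$ lies in none of these $G$. Enlarging $G$ slightly, we may assume that $\partial G$ is smooth and free of critical values. For large $r$, the disc $|z|<r$ contains a point mapped outside $\overline G$. If the circle were mapped into $G$, the component over $G$ containing it would have a hole inside the disc. By (5) and (7), this hole would contain an exceptional island. This proves the claim.

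The image of the circle thus has spherical length at least $c_0$. Let $F(r)$ be the spherical area of the image of $|z|<r$, counted with multiplicity. Cauchy–Schwarz gives $c_0^2\le2\pi rF'(r)$. Hence $F(r)\ge(c_0^2/2\pi)\log r-O(1)$, and (2) gives the result.

**(b)** Put
$$F(z)=z\prod_{n\ge1}\Big(1-\frac z{r_n}\Big)^{2(-1)^n}.$$
The $n$-th partial product, including the factor $z$, is asymptotic to $C_nz^{(-1)^n}$ at $\infty$. We can therefore choose $r_n\ge\exp(2^n)$ inductively, growing so fast that on $|z|=r_n$ we have $|F|>n$ for odd $n$ and $|F|<1/n$ for even $n$. Then $F$ is transcendental, and
$$T(r,F)\le\log r+2\sum_n\log(1+r/r_n)+O(1)=O(\log r\,\log\log r).$$

For $(\infty,\infty)$, normalize so that $0\in D_1$ and $\infty\in D_2$. Each island contains a zero or a pole, hence $0$ or some $r_n$. For large $n$, the component containing $r_n$ contains the circle $|z|=r_n$. If it were simply connected, it would contain the whole disc, which contains both zeros and poles. So $F$ has finitely many islands.

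For $(2,2,\infty)$, normalize so that $1\in D_1$, $-1\in D_2$ and $\infty\in D_3$. Take $f=(F+1/F)/2$. All its $\pm1$-points are multiple. For large $n$ it maps the circle $|z|=r_n$ into $D_3$, but not the whole disc. As before, it has finitely many islands over $D_3$. ∎
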